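\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{theorem*}{Theorem}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\tri}{\mathcal{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\hol}{\mathrm{H}}
\newcommand{\out}{\mathrm{out}}
\let\Im\relax
\let\Re\relax
\DeclareMathOperator{\Im}{Im}
\DeclareMathOperator{\Re}{Re}
\DeclareMathOperator{\Red}{Red}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\dist}{dist}

\title{The Teichm\"uller TQFT and Dehn filling}
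\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the formula proposed by Bae, Gang and Lee for the effect of Dehn filling on the state integral of the Teichm\"uller TQFT, when a standard cusp is replaced by a non-degenerate layered solid torus. Following the strategy used by Celoria, Hodgson and Rubinstein for the $3$D index, we reduce the formula to an identity between relative states, which we prove one layer at a time. We also show that convergence of the state integral is controlled by embedded normal surfaces, so that no angle structure is needed. As applications, every closed hyperbolic $3$-manifold has a surgery presentation with a finite state integral, and for large fillings of a geometric triangulation this integral decays at the rate given by the hyperbolic volume.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

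Hikami~\cite{Hik}, Dimofte~\cite{Dim} and Andersen-Kashaev~\cite{AK} associate to an ideal triangulation of a cusped $3$-manifold a finite-dimensional integral of Faddeev's quantum dilogarithm. This \emph{state integral} depends on a parameter $b>0$ and on one variable for each cusp. It underlies the Teichm\"uller TQFT, and is interpreted as a partition function of $\mathrm{SL}_2(\C)$ Chern-Simons theory. For many knot complements it is known to decay, as $b\to0$, at a rate given by the hyperbolic volume~\cite{AK,BW}.

The construction needs cusps. To reach closed manifolds, Bae, Gang and Lee~\cite{BGL} proposed in 2016 a formula for the effect of Dehn filling, which refines a semiclassical prescription of Hikami. It rests on a path integral argument, and it is the basis of the all-order volume conjecture of Gang, Romo and Yamazaki~\cite{GRY}. Its one-loop counterpart was established by Pandey and Wong~\cite{PW}, but to our knowledge the formula itself has not been proved. Nor was it known whether it can assign a finite value to every closed hyperbolic manifold; finiteness is also expected in the closely related Virasoro TQFT~\cite{CEZ}. The usual convergence arguments require a positive angle structure~\cite{AK,BGL,LMSWY}, and there are closed geodesics about which no positively oriented triangulation can be spun~\cite{FPS}.

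Our main result is the following (see Theorem~\ref{thm:main} for the full statement).

\begin{theorem*}
Let $\tri$ be an ideal triangulation of an oriented $3$-manifold with at least two torus cusps, the first of which is standard. Let $\alpha$ be a non-degenerate slope on this cusp, and let $\tri(\alpha)$ be obtained by replacing the cusp with the layered solid torus with meridian $\alpha$. If $\tri$ is efficient for this filling and $\tri(\alpha)$ is efficient, then, up to a constant phase,
\[
Z_{\tri(\alpha)}(x')=\frac12\sum_{\epsilon,\epsilon'=\pm1}\epsilon\epsilon'\,
Z_{\tri}\Big(\tfrac i2\big(\epsilon b+\epsilon' b^{-1}\big),\,x'\Big).
\]
Here the first variable of $Z_\tri$ records the holonomy of $\alpha$, and $x'$ denotes the variables of the other cusps.
\end{theorem*}

Efficiency (Definition~\ref{def:eff}) excludes certain spun normal surfaces of non-negative Euler characteristic. We start by showing in Theorem~\ref{thm:conv} that it guarantees convergence. This parallels the role of $1$-efficiency for the $3$D index~\cite{GHRS,GHHR}.

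The plan of the proof is due to Celoria, Hodgson and Rubinstein~\cite{CHR}, who used it to prove the Gang-Yonekura formula for the $3$D index. One introduces relative invariants, compares a standard cusp with a layered solid torus through a gluing formula, and inducts along the Farey tree. In our setting the inductive step and the initial case both come from Ramanujan's integral for the double sine function. In the initial case the four integrals in the formula cancel exactly, and the layered solid torus appears as a residue left by analytic continuation.

We then turn to closed manifolds. Theorem~\ref{thm:large} proves the volume conjecture for the Bae-Gang-Lee integral of all sufficiently large fillings of a geometric triangulation. Theorem~\ref{thm:closed} shows that \emph{every} closed hyperbolic $3$-manifold has a surgery presentation for which the integral is finite. Its proof uses the principle, familiar from the work of Matveev~\cite{Mat} and Jaco-Rubinstein~\cite{JR03}, that minimal triangulations are efficient.

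Our results have the following limits. We do not treat the six degenerate slopes of a standard cusp. Our surgery presentations may start from any cusped manifold, whereas~\cite{BGL} starts from links in $S^3$. Finally, the main theorem shows that certain changes of presentation preserve the closed state integral, but we do not prove independence of the presentation in general. That separate problem, also raised in~\cite{BGL}, remains open.

\section{Triangulations and normal surfaces}\label{sec:tri}

Let $N$ be a compact, connected, oriented $3$-manifold whose boundary consists of $k\ge1$ tori. Let $\tri$ be an ideal triangulation of $N$ with $n$ tetrahedra and edge set $\E$.

\subsection{$Q$-normal surfaces}

In each tetrahedron, label the quad types $q_0,q_1,q_2$ in the cyclic order in which they carry the shapes $z$, $1-1/z$, $1/(1-z)$. Give the plane $\R^3/\R(1,1,1)$ the symplectic form
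\[
\omega(q_0,q_1)=\omega(q_1,q_2)=\omega(q_2,q_0)=1,
\]
and let $V$ be the sum of these $n$ planes.

The gluing equations of an edge $e$ and of a peripheral curve $\gamma$ have coefficient vectors $E_e,M_\gamma\in\R^{3n}$. We use the same symbols for their images in $V$, where $M_\gamma$ is well defined and linear in $[\gamma]$ modulo the span of the $E_e$. By~\cite{NZ,Neu}, for a suitable orientation of $\partial N$,
\[
\omega(E_e,E_{e'})=\omega(E_e,M_\gamma)=0,\qquad \omega(M_\gamma,M_{\gamma'})=2\,\gamma\cdot\gamma'.
\]
Moreover, the linear relations among the $E_e$ in $V$ have a basis $\nu_1,\dots,\nu_k\in\Z^\E$, where $\nu_i(e)$ counts the ends of $e$ in the $i$-th cusp.

A \emph{marking} is a choice of oriented simple closed curves $\alpha_i,\beta_i$ on each cusp, with $\beta_i\cdot\alpha_i=1$. The $E_e$ and the $M_{\alpha_i}$ span a Lagrangian $\Lambda\subset V$. We give it the Haar measure induced from the Lebesgue measures by the exact sequence
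\begin{equation}\label{eq:measure}
0\longrightarrow\R^k\xrightarrow{\ \nu\ }\R^\E\oplus\R^k\xrightarrow{\ (E,M_\alpha)\ }\Lambda\longrightarrow0 .
\end{equation}

An \emph{angle vector} is a linear functional $\theta$ on $\R^{3n}$ whose values on the three quads of each tetrahedron add up to $1$; thus angles are measured in units of $\pi$. It is \emph{positive} if all these values are positive. It is \emph{balanced} if $\theta(E_e)=2$ and $\theta(M_\gamma)=0$ for all $e$ and $\gamma$. Balanced vectors exist~\cite{Neu}, and any two differ by $\omega(w,\cdot)$ with $w$ in the span of the $E_e$.

A non-negative vector $S\in\R^{3n}$ is \emph{admissible} if it has at most one non-zero entry in each tetrahedron. Let $\A$ be the set of non-zero admissible vectors with image in $\Lambda$. Since $\Lambda=\Lambda^\perp$, these are the non-zero admissible solutions of the $Q$-matching equations whose boundary has the form $\sum_i(\partial_iS)\,\alpha_i$. We have
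\[
\partial_iS=\omega(M_{\beta_i},S),\qquad \chi(S)=-\theta(S)\quad(\theta\text{ balanced}),
\]
where $\chi$ is the formal Euler characteristic. An integral $S\in\A$ represents an embedded spun normal surface of Euler characteristic $\chi(S)$, with $|\partial_iS|$ ends in the $i$-th cusp, all parallel to $\alpha_i$; see~\cite{Til,GHHR}.

\begin{defn}\label{def:eff}
Let $J\subseteq\{1,\dots,k\}$. A marked triangulation is \emph{$J$-efficient} if
\[
\chi(S)+\sum_{i\in J}|\partial_iS|<0\qquad\text{for all }S\in\A .
\]
We also say that it is efficient for filling the cusps in $J$. If $J=\emptyset$, we call it \emph{efficient}.
\end{defn}

\begin{lem}\label{lem:finite}
Suppose that $\tri$ has a positive balanced angle vector, and fix the marking on all cusps but the first. Then $\tri$ is $\{1\}$-efficient for all but finitely many slopes $\alpha_1$.
\end{lem}

\begin{proof}
Every non-zero admissible solution has $\chi<0$. So it suffices to exclude the slopes for which some $S\in\A$ has $\partial_1S\ne0$. If two admissible solutions $S,S'$ use the same quad types, then $0=\omega(S,S')=\frac12\,\partial S\cdot\partial S'$. If their boundaries are multiples of $\alpha_i$ for all $i\geq2$, it follows that their boundaries on the first cusp are parallel. Hence each of the $3^n$ choices of quad types excludes at most one slope.
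\end{proof}

\subsection{Standard cusps}

A cusp is \emph{standard} if it meets exactly two tetrahedra $\Delta',\Delta''$, which form the cone on a once-punctured torus made of two triangles. Such triangulations are plentiful~\cite{GS,HMP}.

Suppose a union of tetrahedra is bounded by such a torus. We number its boundary edges $e_0,e_1,e_2$ so that, in each boundary triangle, they are faced by the quads $q_0,q_1,q_2$ of the adjacent tetrahedron. This cyclic order depends only on the boundary orientation. The \emph{inner vector} $y_l$ of $e_l$ is the sum of the quads facing $e_l$ from inside, with multiplicity. The \emph{inner angle} is $\eta_l=\theta(y_l)$.

In a standard cusp, the interior edge $e_*$ has $E_{e_*}=0$ in $V$. Put
\[
y_l=q_l'+q_l'',\qquad d_l=q_l'-q_l''.
\]
The $y_l$ span a plane $B$ and the $d_l$ span an orthogonal plane $P$, with $\omega(y_0,y_1)=\omega(d_0,d_1)=2$. The vector $d_l$ is the peripheral vector of a curve parallel to $e_l$ (see~\cite[Table~1]{CHR}). We therefore identify the first homology of the cusp with $\Z d_1+\Z d_2$. The \emph{weight} of $e_l$ with respect to a primitive class $a$ is $|\omega(a,d_l)|/2$.

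\subsection{Layered solid tori}

The weights of a slope $\alpha$ are $p+q,p,q$ in some order, with $p,q$ coprime. We call $\alpha$ \emph{degenerate} if they are $1,1,0$ or $2,1,1$. There are six such slopes.

Let $\alpha$ be non-degenerate. Repeatedly flipping the edge of largest weight gives triangulations $\tau_\ell,\dots,\tau_0$ of the punctured torus, with $\ell\geq1$. Here $\tau_\ell$ bounds the cusp and $\tau_0$ has weights $2,1,1$. Fold $\tau_0$ across its edge of weight $2$, the \emph{fold edge}, and layer $\ell$ tetrahedra realising the flips from $\tau_0$ back to $\tau_\ell$. The result is the layered solid torus with meridian $\alpha$~\cite{JR06,GS}. Replacing the cusp by it gives a triangulation $\tri(\alpha)$ of the filled manifold.

Let $X_m$ be the union of the first $m$ tetrahedra. It has boundary $\tau_m$ and $m-1$ interior edges. Suppose a tetrahedron is layered on the edge $\tilde e_0$, with $q_0$ facing its diagonals. Then $\tilde e_0$ becomes an interior edge with vector $\tilde y_0+q_0$, and the new inner vectors are
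\begin{equation}\label{eq:layer}
y_0=q_0,\qquad y_1=\tilde y_2+2q_1,\qquad y_2=\tilde y_1+2q_2 .
\end{equation}
The same formulas give the inner vectors of $X_1$ in $V$, if we assign to the fold edge, the covered edge and the third edge of $\tau_0$ the vectors $0$, $-q_0$ and $q_0$.

Let $I$ be the span of the interior edge vectors of $X_m$. By~\eqref{eq:layer} and induction, these vectors are independent, $I$ is isotropic, and the inner vectors identify $I^\perp/I$ symplectically with $B$.

Call an angle vector on $X_\ell$ \emph{good} if it is positive and has angle sum $2$ at every interior edge. Then each $X_m$ has positive inner angles adding up to $2$. When the first tetrahedron has angle $t$ on its diagonals, we give the three edges of $\tau_0$, in the order above, the inner angles $0$, $2-t$ and $t$. If $\tau_m$ has weights $p+q,p,q$, put
\[
\varrho_m=p\,\eta_{(q)}+q\,\eta_{(p)},
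\]
where $\eta_{(p)}$ is the inner angle on the edge of weight $p$. The next lemma is a special case of the analysis of angle structures in~\cite{GS}.

\begin{lem}\label{lem:good}
Good angle vectors exist, and each of them has $\varrho_\ell>2$.
\end{lem}

\begin{proof}
Fix a small $\kappa>0$. Let $t_m$ be the angle on the diagonals of the $m$-th tetrahedron, with $t_1=\kappa$. One of its two pairs of side edges is covered next. Give that pair the angle $1-t_m-\kappa$, and give the other pair the angle $\kappa$; in the last tetrahedron choose either pair. The edge condition forces $t_{m+1}$ to be the sum of the inner angles on the two edges of $\tau_m$ which are not covered. So $0<t_{m+1}\le2t_m+2\kappa$, and all angles are positive if $\kappa$ is small.

Now take any good angle vector. We have $\varrho_0=2$. Suppose $\tau_{m-1}$ has weights $p+q,p,q$ and the edge of weight $q$ is covered. Let the new tetrahedron have angle $t$ on its diagonals, and angles $t',t''$ on the edges of weights $p,p+q$. Since $\eta_{(p)}+\eta_{(p+q)}=2-\eta_{(q)}=t$, we get
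\[
\varrho_m=(p+q)(\eta_{(p)}+2t')+p(\eta_{(p+q)}+2t'')=\varrho_{m-1}+2qt'>\varrho_{m-1}.\qedhere
\]
\end{proof}

\section{The state integral}\label{sec:state}

Fix $0<b\le1$ and put $Q=b+b^{-1}$. We write $\doteq$ for equality up to a factor of modulus one which does not depend on the variables of the functions being compared.

\subsection{Weyl operators and reduction}

We use standard facts about the Schr\"odinger representation~\cite{Fol}. Take Darboux coordinates $v=(v^x,v^p)$ on a symplectic space $V$, with $\omega(v,w)=v^p\cdot w^x-v^x\cdot w^p$. Put
\[
(W(v)f)(u)=e^{2\pi i\,v^p\cdot(u-v^x/2)}f(u-v^x),\qquad\text{so that}\quad W(v)W(w)=e^{\pi i\,\omega(v,w)}W(v+w).
\]
We use the same formula for complex $v$ when $f$ is meromorphic. Let $\Sch_V$ be the Schwartz space. Different Darboux coordinates give models related by a unitary operator, which preserves $\Sch_V$ and is unique up to a phase.

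For an isotropic subspace $I$ with a Haar measure there is a continuous \emph{reduction} map $\Red_I\colon\Sch_V\to\Sch_{I^\perp/I}$. It is determined up to a phase by two properties: it intertwines the operators $W(v)$ for $v\in I^\perp$, and
\[
\|\Red_If\|^2=\int_I\langle W(v)f,f\rangle\,dv .
\]
If $I$ acts by the multipliers $e^{2\pi i\,t\cdot u'}$ and has measure $dt$, then $\Red_I$ is restriction to $u'=0$. In particular reduction can be performed in stages. For a Lagrangian $\Lambda$ it is a tempered distribution $\delta_\Lambda$, invariant under $W(\Lambda)$. If $\Lambda=\{v^p=Av^x\}$, then
\begin{equation}\label{eq:delta}
\delta_\Lambda(f)=c_\Lambda\int e^{-\pi i\,u\cdot Au}f(u)\,du,\qquad c_\Lambda>0 .
\end{equation}

\subsection{The tetrahedral state}

The double sine function is defined for $0<\Re z<Q$ by
\begin{equation}\label{eq:Sb}
\log S_b(z)=\int_0^\infty\Big(\frac{\sinh((Q-2z)t)}{2\sinh(bt)\sinh(t/b)}-\frac{Q-2z}{2t}\Big)\frac{dt}{t}.
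\end{equation}
It differs from Faddeev's quantum dilogarithm by a change of variable and a Gaussian factor. We recall the following facts from~\cite{FKV,PT}. The function $S_b$ is meromorphic, with poles at $-\Z_{\geq0}b-\Z_{\geq0}b^{-1}$. The pole at $0$ is simple, with residue $1/2\pi$. Furthermore
\begin{equation}\label{eq:func}
S_b(z)S_b(Q-z)=1,\qquad S_b(z+b^{\pm1})=2\sin(\pi b^{\pm1}z)\,S_b(z),
\end{equation}
and $|S_b(z)|\sim e^{-\pi(Q/2-\Re z)|\Im z|}$ as $|\Im z|\to\infty$, uniformly in vertical strips. Write $S_b(z\pm w)$ for $S_b(z+w)S_b(z-w)$. Ramanujan's integral states that, for $\Re s>0$ and $|\Im x|<Q/2-\Re s$,
\begin{equation}\label{eq:ram}
\int_\R S_b(s\pm it)\,e^{2\pi itx}\,dt=S_b(2s)\,S_b\big(\tfrac Q2-s\pm ix\big).
\end{equation}

On the plane of a tetrahedron we use coordinates in which $q_0=(0,1)$, $q_1=(1,-\frac12)$ and $q_2=(-1,-\frac12)$. For an angle vector $\theta=(\theta_0,\theta_1,\theta_2)$, the \emph{tetrahedral state} is
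\begin{equation}\label{eq:psi}
\psi_\theta(u)=S_b\big(\tfrac Q2\theta_0-iu\big)\,e^{-\frac{\pi Q}2(\theta_1-\theta_2)u}.
\end{equation}
It decays like $e^{-\pi Q\theta_1u}$ as $u\to+\infty$ and like $e^{-\pi Q\theta_2|u|}$ as $u\to-\infty$, and it is a Schwartz function if $\theta$ is positive. Substitution shows that, for real $w$,
\begin{equation}\label{eq:shift}
W(iw)\psi_\theta\doteq\psi_{\theta+\frac2Q\omega(w,\cdot)} .
\end{equation}
The state $\psi_\theta(u)$ is a phase times $e^{\pi iu^2/2}\psi_{a,c}(u)$, where $\psi_{a,c}$ is the charged dilogarithm of~\cite{AK} and $(2a,2c)=(\theta_2,\theta_1)$. The Fourier transform formulas of~\cite{AK} say that, up to a phase, this vector does not depend on which quad is called $q_0$. We call this \emph{cyclic symmetry}.

For an angle vector $\theta$ on $\tri$, let $\Psi_\theta$ be the product of the tetrahedral states. For $v\in V\otimes\C$ put $\theta_v=\theta+\frac2Q\omega(\Im v,\cdot)$. Then $W(v)\Psi_\theta\in\Sch_V$ whenever $\theta_v$ is positive.

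\subsection{Convergence}

\begin{thm}\label{thm:conv}
The function $v\mapsto\delta_\Lambda(W(v)\Psi_\theta)$, defined when $\theta_v$ is positive, extends holomorphically to the convex open set
\[
\{v\in V\otimes\C\ :\ \theta_v(S)>0\text{ for all }S\in\A\},
\]
where it is given by an absolutely convergent integral.
\end{thm}

By~\eqref{eq:shift} we may assume that all angles of $\theta$ equal $\frac13$; write $\psi$ for the corresponding tetrahedral state. Let $g$ be the unit vector proportional to $e^{-\sqrt3\pi u^2/2}$, and put $g_z=W(z)g$ for real $z$. This Gaussian is fixed, up to a phase, by the cyclic permutation of the quads. The function
\[
\langle W(v)\psi,g_z\rangle:=\langle\psi,W(-\bar v)g_z\rangle
\]
is entire in $v$.

Each $z$ in the plane can be written uniquely as $t_0q_0+t_1q_1+t_2q_2$ with $\min_l t_l=0$. Let $S(z)=(t_0,t_1,t_2)$, and let $\mu(z)$ be the middle one of these three numbers. The following estimate replaces the degree formula for the tetrahedral index.

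\begin{lem}\label{lem:gabor}
For every $R>0$ there is a constant $C$, locally uniform in $v$, such that
\[
|\langle W(v)\psi,g_z\rangle|\le C\exp\big(-\pi Q\,\theta_v(S(z))-R\mu(z)\big)\qquad\text{for all }z .
\]
\end{lem}

\begin{proof}
Put $G(z)=|\langle\psi,g_z\rangle|$. The Gaussian $W(-\bar v)g$ is a multiple of $g_{z_v}$, for a real vector $z_v$ depending $\R$-linearly on $v$. The Weyl relations therefore give
\begin{equation}\label{eq:gshift}
|\langle W(v)\psi,g_z\rangle|=c(v)\,e^{-2\pi\omega(\Im v,z)}\,G(z+z_v),
\end{equation}
with $c$ positive and continuous. Since $S$ and $\mu$ are Lipschitz, it suffices to treat $v=0$. By cyclic symmetry we may also assume $t_0=0$, so that $z^x=t_1-t_2$.

Let $\theta'=(\frac13+2K,\frac13-K,\frac13-K)$ with $K$ large, and choose $w$ with $\theta_{iw}=\theta'$. On the half-space $\theta_v(q_0)>0$, the function $W(v)\psi$ has no real poles and grows at most exponentially. Its integral against $\bar g_z$ is holomorphic in $v$, so it equals $\langle W(v)\psi,g_z\rangle$ there. Since $|\psi_{\theta'}(u)|\le Ce^{\pi Q(K-1/3)|u|}$, we obtain
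\[
|\langle W(iw)\psi,g_z\rangle|\le Ce^{\pi Q(K-1/3)|z^x|}\qquad\text{for all real }z .
\]
Apply this and~\eqref{eq:gshift} at the point $z-z_{iw}$. As $2\omega(w,z)=-QK(t_1+t_2)$, the result is
\[
G(z)\le C\exp\Big(-\pi QK(t_1+t_2)+\pi Q\big(K-\tfrac13\big)|t_1-t_2|\Big).
\]
Finally $|t_1-t_2|=t_1+t_2-2\mu(z)$, so the exponent equals $-\frac{\pi Q}3(t_1+t_2)-2\pi Q(K-\frac13)\mu(z)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conv}]
Extend $g_z$, $S(z)$ and $\mu(z)$ to $z\in V$ by taking the product, the concatenation and the sum over the tetrahedra. When $\theta_v$ is positive, expansion in coherent states gives
\begin{equation}\label{eq:coherent}
\delta_\Lambda(W(v)\Psi_\theta)=\int_V\langle W(v)\Psi_\theta,g_z\rangle\,\delta_\Lambda(g_z)\,dz .
\end{equation}
The integrand is entire in $v$. The function $|\delta_\Lambda(g_z)|$ is invariant under translation by $\Lambda$, and is a Gaussian in the transverse directions. By Lemma~\ref{lem:gabor}, for every $R$ the integrand is bounded by a constant times
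\[
\exp\Big(-\pi Q\,\theta_v(S(z))-R\big(\mu(z)+\dist(z,\Lambda)\big)\Big).
\]
The exponent is continuous and positively homogeneous of degree one in $z$. On the unit sphere, $\mu(z)+\dist(z,\Lambda)$ vanishes exactly when $S(z)\in\A$, and there $\theta_v(S(z))>0$. By compactness, for $R$ large the exponent is at most $-c|z|$ with $c>0$, locally uniformly in $v$. Hence~\eqref{eq:coherent} converges absolutely and is holomorphic on the stated set.
\end{proof}

We keep the same notation for this extension. By analytic continuation it is unchanged if we insert $W(\lambda)$ next to $\delta_\Lambda$, for any $\lambda\in\Lambda\otimes\C$.

\begin{defn}
Let $\theta$ be balanced, and put $m(x)=\sum_ix_iM_{\beta_i}$. The \emph{state integral} of the marked triangulation $\tri$ is
\[
Z_\tri(x_1,\dots,x_k)=\delta_\Lambda\big(W(m(x))\,\Psi_\theta\big).
\]
\end{defn}

By~\eqref{eq:shift}, another choice of $\theta$ changes $Z_\tri$ by a constant phase. For $S\in\A$ we have
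\[
\theta_{m(x)}(S)=-\chi(S)+\tfrac2Q\sum_i(\partial_iS)\Im x_i .
\]
So if $\tri$ is $J$-efficient, then $Z_\tri$ is holomorphic near the set
\[
\Omega_J=\{x\ :\ |\Im x_i|\le Q/2\text{ for }i\in J,\quad x_i\in\R\text{ for }i\notin J\}.
\]

Every Lagrangian is transverse to some coordinate Lagrangian. So after relabelling the quads cyclically we may assume $\Lambda=\{v^p=Av^x\}$. Suppose $\theta'$ is a positive angle vector with all edge sums $2$ and with $\theta'(M_{\alpha_i})=\frac4Q\Im x_i$. Then $\theta'=\theta_{m(x)+\lambda}$ for some $\lambda\in i\Lambda$, and~\eqref{eq:delta} gives
\begin{equation}\label{eq:explicit}
Z_\tri(x)=c_\Lambda\int e^{2\pi i\,\mathsf q(u,x)}\,\Psi_\theta(u)\,du,\qquad
\mathsf q(u,x)=m^p\cdot\big(u+\tfrac12m^x\big)-\tfrac12(u+m^x)\cdot A(u+m^x).
\end{equation}
Here $m=m(x)$, and the contour is $\Im u_j=\frac Q2(\theta'-\theta)(q_0)$ in the $j$-th tetrahedron. Up to normalisation, this is the state integral of~\cite{Dim,DG} used in~\cite{BGL,GRY}, and $4\pi bx_i$ is the logarithmic holonomy of $\alpha_i$. See~\cite{BW} for the comparison with the formulation of~\cite{AK}.

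\section{The Bae-Gang-Lee formula}\label{sec:BGL}

When the marking curve is the filling curve, the proposal of~\cite{BGL} takes the following form~\cite[Sec.~2.1.2]{GRY}: up to a constant, the state integral of the filled manifold should be
\begin{equation}\label{eq:BGL}
\int_\R\sinh(2\pi by)\sinh(2\pi y/b)\int_\R e^{4\pi ixy}\,Z_\tri(x)\,dx\,dy .
\end{equation}
The kernels for other markings are obtained by a change of Darboux coordinates. Put
\[
x_\pm=\tfrac i2\big(b^{-1}\pm b\big),\qquad
\D f=\tfrac12\big(f(x_+)+f(-x_+)-f(x_-)-f(-x_-)\big).
\]
If $Z_\tri$ is a Schwartz function and the outer integral in~\eqref{eq:BGL} converges absolutely, Fourier inversion shows that~\eqref{eq:BGL} equals $\frac14\D Z_\tri$. We take $\D Z_\tri$ as the meaning of the proposal in general, and write $\D_i$ for $\D$ in the variable $x_i$.

Replacing $\beta_i$ by $\beta_i+j\alpha_i$ multiplies $Z_\tri$ by $e^{\pm2\pi ijx_i^2}$. Since $x_+^2-x_-^2=-1$, this factor takes the same value, of modulus one, at all four points. So $\D_iZ_\tri$ does not depend on $\beta_i$, up to a phase.

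\begin{thm}[Main theorem]\label{thm:main}
Let $\tri$ be a marked triangulation with $k\geq2$ cusps. Suppose that the first cusp is standard and that $\alpha=\alpha_1$ is non-degenerate. Give $\tri(\alpha)$ the induced marking, and let $J\subseteq\{2,\dots,k\}$. If $\tri$ is $(J\cup\{1\})$-efficient and $\tri(\alpha)$ is $J$-efficient, then
\[
Z_{\tri(\alpha)}\doteq\D_1Z_\tri\qquad\text{on }\Omega_J .
\]
\end{thm}

\begin{cor}
Let $N$ be hyperbolic with at least two cusps. Choose horoball neighbourhoods of the cusps, with the first one very small. Assume that the canonical decomposition $\tri$ is a triangulation, and that there is a unique shortest path from the first cusp to the others. Then, for all but finitely many slopes $\alpha$, the canonical decomposition of $N(\alpha)$ is $\tri(\alpha)$, and $Z_{\tri(\alpha)}\doteq\D_1Z_\tri$ on $\R^{k-1}$.
\end{cor}

\begin{proof}
Gu\'eritaud and Schleimer~\cite{GS} show that the first cusp is standard and that $\tri(\alpha)$ is canonical for almost all $\alpha$. Both triangulations then have positive balanced angle vectors. Apply Lemma~\ref{lem:finite} and Theorem~\ref{thm:main}.
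\end{proof}

A \emph{surgery presentation} of a closed manifold $Y$ is a marked triangulation with $Y=N(\alpha_1,\dots,\alpha_k)$. We call the presentation \emph{efficient} if it is $\{1,\dots,k\}$-efficient. In that case its state integral
\[
Z_b(\tri,\alpha)=\D_1\cdots\D_kZ_\tri
\]
is a complex number, well defined up to a phase. Taking $J=\{2,\dots,k\}$ in Theorem~\ref{thm:main} gives the following.

\begin{cor}\label{cor:closed}
Two efficient presentations which differ by filling a standard cusp along a non-degenerate slope have the same state integral, up to a phase.
\end{cor}

Here is an outline of the proof of Theorem~\ref{thm:main}. In Section~\ref{sec:glue} we attach relative states to the standard cusp and to the layered solid torus, and show that they enter the two state integrals in the same way. In Section~\ref{sec:attach} we prove that $\D$ takes the first relative state to the second, by induction on the number of layers. This proves the formula when all angles are positive. Theorem~\ref{thm:conv} then carries it to balanced angles.

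\section{A gluing formula}\label{sec:glue}

We realise $\Sch_B$ as functions of a variable $y$. The operator $W(ty_0)$ is multiplication by $e^{2\pi ity}$, and $W(t(y_1-y_2))$ is translation by $4t$. We realise $\Sch_P$ in the same way, with the $d_l$ in place of the $y_l$ and with variable $r$.

Let $\eta$ be a triple of positive numbers with sum $2$, and give both tetrahedra of the standard cusp the angles $\eta/2$. In the variables $y=u'+u''$ and $r=u'-u''$, the product of their states becomes
\begin{equation}\label{eq:cusp}
C_\eta(y,r)=\tfrac1{\sqrt2}\,S_b\big(s\pm\tfrac{ir}2\big)\,e^{-\frac{\pi Q}4(\eta_1-\eta_2)y},\qquad s=\tfrac Q4\eta_0-\tfrac{iy}2 .
\end{equation}
The factor $1/\sqrt2$ makes the change of variables unitary.

\begin{defn}
Let $a,a^*\in P$ be the peripheral vectors of the marking curves, so that $\omega(a^*,a)=2$. Give the line $\{ta\}$ the measure $dt$. The \emph{relative state of the cusp} is
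\[
C^a_\eta(x)=\Red_{\R a}\big(W(xa^*)\,C_\eta\big)\in\Sch_B .
\]
Let $X$ be a layered solid torus with a good angle vector $\theta^X$. Give the span $I$ of its interior edge vectors the Lebesgue measure in that basis. The \emph{relative state of $X$} is
\[
\Phi_X=\Red_I\Psi_{\theta^X}\in\Sch_B .
\]
\end{defn}

The function $x\mapsto C^a_\eta(x)$ is holomorphic near the real axis. It is even, because $C_\eta$ is even in $r$.

Let $V_\out$ be the sum of the planes of the tetrahedra outside the standard cusp, and put $\overline V=V_\out\oplus B$. This is a subspace of the space $V$ of $\tri$. We also embed it in the corresponding space $V'$ of $\tri(\alpha)$, by sending $y_0,y_1$ to the inner vectors of $X=X_\ell$. Let $\Lambda'\subset V'$ be the Lagrangian of $\tri(\alpha)$.

We first compare the peripheral data on the other cusps. In both pieces, the link of the boundary vertex is a hexagonal disc, and its corners at the two ends of $e_l$ have vector $y_l$. Any peripheral curve can be represented by an edge path which avoids the open hexagon. Its logarithmic holonomy is the sum of the corners on its left, minus $\pi i$ for each vertex of the path~\cite{NZ}. This sum consists of outer corners and of complete inner vectors $y_l$, and it does not depend on which piece is inside. We draw two conclusions.
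\begin{itemize}
\item Modulo edge vectors, each $M_\gamma$ is represented by the same vector of $\overline V$ in both triangulations.
\item The number $\theta(M_\gamma)$ is the same in both, provided the outer angles and the inner angles agree.
\end{itemize}

\begin{prop}[Gluing formula]\label{prop:glue}
There is a tempered distribution $\bar\delta$ on $\Sch_{\overline V}$ such that, for all $F\in\Sch_{V_\out}$, all $v\in\overline V$ and all real $x$,
\begin{align*}
\delta_\Lambda\big(W(xa^*)W(v)(F\otimes C_\eta)\big)&\doteq\bar\delta\big(W(v)(F\otimes C^a_\eta(x))\big),\\
\delta_{\Lambda'}\big(W(v)(F\otimes\Psi_{\theta^X})\big)&\doteq\bar\delta\big(W(v)(F\otimes\Phi_X)\big).
\end{align*}
\end{prop}

\begin{proof}
Reduce in stages, first by $\R a$ in $\tri$ and by $I$ in $\tri(\alpha)$. In both cases the reduced space is $\overline V$. Let $\E_\out$ be the set of edges common to the two triangulations. Both $\Lambda/\R a$ and $\Lambda'/I$ are spanned by the vectors of these edges and by $M_{\alpha_2},\dots,M_{\alpha_k}$. These vectors agree in $\overline V$, so we obtain the same Lagrangian $\bar\Lambda$.

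It remains to compare the measures. In $\tri$ the relation $\nu_1$ is the basis vector of $e_*$, so both can be deleted from~\eqref{eq:measure}. In both cases $\bar\Lambda$ therefore receives the measure of $\R^{\E_\out}\oplus\R^{k-1}$ modulo the restrictions of $\nu_2,\dots,\nu_k$ to $\E_\out$. These restrictions are the same for the two triangulations. Take $\bar\delta=\delta_{\bar\Lambda}$.
\end{proof}

\section{Attaching layered solid tori}\label{sec:attach}

The purpose of this section is to prove the relative form of the Bae-Gang-Lee formula.

\begin{thm}\label{thm:rel}
Let $X$ be a layered solid torus with meridian $a$, a good angle vector, and inner angles $\eta$. Then $C^a_\eta$ continues to a holomorphic $\Sch_B$-valued function near the segment $[-x_+,x_+]$, and
\[
\D\,C^a_\eta\doteq\Phi_X .
\]
\end{thm}

As in Section~\ref{sec:BGL}, the statement does not depend on the choice of $a^*$.

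\subsection{Layering a tetrahedron}

For a positive angle vector $\theta$ on one tetrahedron, define a continuous operator on $\Sch_B$ by
\[
(L_\theta f)(y)=\psi_\theta(y)\,f(-y).
\]
Here $f$ is written in the model in which the covered edge is $\tilde e_0$. Reduction by the new interior edge $\tilde y_0+q_0$ restricts $f(\tilde y)\psi_\theta(u)$ to the line $\tilde y+u=0$. By~\eqref{eq:layer}, the vectors $y_0$ and $y_1-y_2$ act on the result as they do in our model, with $y=u$. Hence, if $\theta$ gives the angles of the $m$-th tetrahedron,
\begin{equation}\label{eq:LST}
\Phi_{X_m}\doteq L_\theta\,\Phi_{X_{m-1}}\qquad(m\geq2).
\end{equation}

The relative state of the cusp obeys the same rule.

\begin{prop}\label{prop:flip}
Let $\theta$ be positive, and let $\eta,\tilde\eta$ be positive triples with
\[
\eta_0=\theta_0=2-\tilde\eta_0,\qquad\eta_1=\tilde\eta_2+2\theta_1,\qquad\eta_2=\tilde\eta_1+2\theta_2 .
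\]
Let $\tilde a,\tilde a^*$ be the classes $a,a^*$, expressed in the torus obtained by flipping $e_0$. Then
\[
C^a_\eta(x)\doteq L_\theta\,C^{\tilde a}_{\tilde\eta}(x).
\]
\end{prop}

\begin{proof}
Consider the unitary operator $(\mathcal Ff)(r')=\frac12\int f(r)e^{\pi irr'/2}dr$ on $\Sch_P$. Equation~\eqref{eq:ram} gives
\begin{equation}\label{eq:FC}
(\mathcal FC_\eta)(y,r')=\tfrac1{\sqrt2}\,S_b(2s)\,S_b\big(\tfrac Q2-s\pm\tfrac{ir'}2\big)\,e^{-\frac{\pi Q}4(\eta_1-\eta_2)y}.
\end{equation}
We have the three identities
\[
2s=\tfrac Q2\theta_0-iy,\qquad \tfrac Q2-s=\tfrac Q4\tilde\eta_0+\tfrac{iy}2,\qquad
\eta_1-\eta_2=2(\theta_1-\theta_2)-(\tilde\eta_1-\tilde\eta_2).
\]
They show that~\eqref{eq:FC} equals $\psi_\theta(y)\,C_{\tilde\eta}(-y,r')$.

The operator $\mathcal F$ implements the symplectic map $d_0\mapsto\tilde d_2-\tilde d_1$, $d_1-d_2\mapsto\tilde d_0$. Equivalently, $d_1\mapsto-\tilde d_2$ and $d_2\mapsto\tilde d_1$. The flip identifies $e_1$ with $\tilde e_2$ and $e_2$ with $\tilde e_1$, and it exchanges the two diagonals. So this map is the identification of homology given by the flip, up to an overall sign. The sign is immaterial, since $C_{\tilde\eta}$ is even in $r'$. Now apply $W(xa^*)$ and reduce by $\R a$.
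\end{proof}

\subsection{The initial case}

\begin{prop}\label{prop:initial}
Theorem~\ref{thm:rel} holds for the layered solid torus $X_1$ with one tetrahedron.
\end{prop}

\begin{proof}
Let $\theta$ be the angles of the tetrahedron. The inner angles of $\tau_0$ are $0$, $2-\theta_0$ and $\theta_0$, with $0$ on the fold edge. For small $\varepsilon>0$, replace them by the positive triple
\[
\tilde\eta=(\varepsilon,\ 2-\theta_0,\ \theta_0-\varepsilon)\qquad\text{(in the same order).}
\]
Compensate by changing $\theta_1$ and $\theta_2$ by $\pm\varepsilon/2$, so that $\eta$ is unchanged, and call the new angles $\theta^\varepsilon$. Proposition~\ref{prop:flip} gives $C^a_\eta(x)\doteq L_{\theta^\varepsilon}C^{\tilde a}_{\tilde\eta}(x)$.

By cyclic symmetry we may compute $C^{\tilde a}_{\tilde\eta}(x)$ in the model in which the fold edge is $e_0$. Renumber $\tilde\eta$ accordingly. We may then take $\tilde a=d_1-d_2$ and $\tilde a^*=-d_2=\frac12(\tilde a+d_0)$. Reduction by $\R\tilde a$ is the map $f\mapsto\frac12\int f\,dr$, and
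\[
W(x\tilde a^*)=e^{\pi ix^2}\,W(\tfrac x2\tilde a)\,W(\tfrac x2d_0).
\]
So by~\eqref{eq:FC} with $r'=2x$, the state $C^{\tilde a}_{\tilde\eta}(x)$ is the function
\begin{equation}\label{eq:phi}
\phi_x(y)=\tfrac1{\sqrt2}\,e^{\pi ix^2}\,S_b(2s)\,S_b\big(\tfrac Q2-s\pm ix\big)\,e^{-\frac{\pi Q}4(\tilde\eta_1-\tilde\eta_2)y},\qquad s=\tfrac{Q\varepsilon}4-\tfrac{iy}2 .
\end{equation}
It decays exponentially as $y\to\pm\infty$, locally uniformly in $x\in\C$.

The inner vectors of the fold edge and of the covered edge have symplectic product $\pm2$. The change of model between them therefore has a kernel $2^{-1/2}e^{i\varphi}$, for a real quadratic form $\varphi$. Consequently
\begin{equation}\label{eq:Xi}
C^a_\eta(x)\doteq\int_\R\phi_x(y)\,\Xi_\varepsilon(y)\,dy,\qquad
\Xi_\varepsilon(y)(u)=\tfrac1{\sqrt2}\,\psi_{\theta^\varepsilon}(u)\,e^{i\varphi(u,y)},
\end{equation}
where the sign change in $L_{\theta^\varepsilon}$ has been absorbed into $\varphi$. Since $\psi_{\theta^\varepsilon}$ decays exponentially, $\Xi_\varepsilon$ is a holomorphic $\Sch_B$-valued function on a strip around $\R$ whose width does not depend on $\varepsilon$. Its seminorms grow polynomially along $\R$. We take $\varepsilon$ so small that this strip contains $-iQ\varepsilon/2$, and that $Q\varepsilon/4<b$.

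We now continue~\eqref{eq:Xi} along $x=i\xi$, for $0\le\xi\le Q/2$. Exactly one pole of $\phi_x$ crosses the contour. It is the pole of $S_b(\frac Q2-\xi-s)$ at $s_0=\frac Q2-\xi$. At $x=x_-$ we have $s_0=b$, so it has not yet crossed. After it crosses, the continuation is the integral over $\R$ plus a residue term.

Let $y(s_0)$ be the value of $y$ at which $s=s_0$. The singular factor has residue $1/\pi i$ in the variable $y$. At the pole, the other two double sines give $S_b(2s_0)S_b(Q-2s_0)=1$. The residue term is therefore
\begin{equation}\label{eq:res}
\pm\sqrt2\;e^{\pi ix^2}\,e^{-\frac{\pi Q}4(\tilde\eta_1-\tilde\eta_2)\,y(s_0)}\;\Xi_\varepsilon\big(y(s_0)\big).
\end{equation}
This is holomorphic through $x=x_+$, where $s_0=0$ and $y(s_0)=-iQ\varepsilon/2$. Together with evenness, this gives the required continuation.

Next we compare the integrals over $\R$ at $x_+$ and $x_-$. By~\eqref{eq:func},
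\[
S_b(-s)S_b(Q-s)=-4\sin(\pi bs)\sin(\pi s/b)\,S_b(-s)^2=-S_b(b-s)S_b(b^{-1}-s).
\]
Also $e^{\pi ix_+^2}=-e^{\pi ix_-^2}$. Hence $\phi_{x_+}=\phi_{x_-}$ on $\R$, and the two integrals cancel in
\[
\D C^a_\eta=C^a_\eta(x_+)-C^a_\eta(x_-).
\]
Only~\eqref{eq:res} survives, and at $x_+$ its exponential factors have modulus one. Thus
\[
\D C^a_\eta\doteq\sqrt2\;\Xi_\varepsilon(-iQ\varepsilon/2).
\]
The left side does not depend on $\varepsilon$. Letting $\varepsilon\to0$, we find that it is a phase times $\psi_\theta(u)e^{i\varphi(u,0)}$.

It remains to identify this vector. The operator $f\mapsto f(u)e^{i\varphi(u,0)}$ is unitary. Up to the factor $\sqrt2$, it is obtained by layering a tetrahedron with state $f$ on the Dirac mass at $y=0$. That mass is fixed by the Weyl operators of the fold edge. Let $e_l$ be the fold edge, regarded as an edge of $\tau_1$. By~\eqref{eq:layer}, the operator carries $W(tq_0)$ to $W(ty_0)$, and $W(2tq_l)$ to $W(ty_l)$. Since $q_0$ and $2q_l$ are the inner vectors of $X_1$ at these two edges, it is the unitary operator which identifies the plane of the tetrahedron with $B$. So it sends $\psi_\theta$ to $\Phi_{X_1}$, up to a phase.
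\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rel}]
We induct on $m$, starting from Proposition~\ref{prop:initial}. A good angle vector satisfies the hypotheses of Proposition~\ref{prop:flip} at every layer $m\geq2$. So the relative cusp state for $\tau_m$ is $L_\theta$ applied to the one for $\tau_{m-1}$. Since $L_\theta$ is continuous and independent of $x$, it preserves holomorphic continuation and commutes with $\D$. Equation~\eqref{eq:LST} completes the step.
\end{proof}

\subsection{Proof of the main theorem}

Choose a good angle vector $\theta^X$ on $X=X_\ell$, with inner angles $\eta$, and choose any positive angles on the outer tetrahedra. These define positive angle vectors $\theta^0$ on $\tri$ and $\theta^1$ on $\tri(\alpha)$, where $\theta^0$ equals $\eta/2$ on both tetrahedra of the cusp. For $v\in\overline V\otimes\C$ consider
\[
f_0(x,v)=\delta_\Lambda\big(W(xa^*)W(v)\Psi_{\theta^0}\big),\qquad
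f_1(v)=\delta_{\Lambda'}\big(W(v)\Psi_{\theta^1}\big).
\]
Let $U$ be the set of those $v$ for which Theorem~\ref{thm:conv} applies to $f_1(v)$, and applies to $f_0(x,v)$ for all $x$ with $|\Im x|\le Q/2$. It is convex and open.

\emph{The set $U$ contains every real $v$.} For $f_1$ this holds because $\theta^1$ is positive. For $f_0$ we must show that
\begin{equation}\label{eq:need}
\theta^0(S)>|\partial_1S|\qquad\text{for all }S\in\A .
\end{equation}
This is clear if $\partial_1S=0$. Otherwise, number the edges so that $e_0$ has the largest weight. Up to sign, $a=pd_1-qd_2$ with $p,q>0$, and $\varrho_\ell=p\eta_1+q\eta_2$.

The part of $S$ in the cusp has the form $t'q_j'+t''q_l''$, with $t',t''\geq0$. Taking its component in $P$ gives
\[
t'd_j-t''d_l=(\partial_1S)\,a .
\]
The expansions of $a$ in pairs of the $d_l$ are
\[
pd_1-qd_2=qd_0+(p+q)d_1=-pd_0-(p+q)d_2,
\]
and only the first has coefficients of opposite signs. So $S$ contains $p|\partial_1S|$ quads of type $1$ in one tetrahedron, and $q|\partial_1S|$ quads of type $2$ in the other. Hence $\theta^0(S)\geq\frac12\varrho_\ell|\partial_1S|$, and~\eqref{eq:need} follows from Lemma~\ref{lem:good}.

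\emph{The formula holds on $U$.} Let $v$ be real. Both sides of the first identity of Proposition~\ref{prop:glue} are holomorphic in $x$ near $[-x_+,x_+]$, so it holds there. Theorem~\ref{thm:rel} and the second identity then give
\begin{equation}\label{eq:onU}
\D f_0(\cdot,v)=\zeta f_1(v),
\end{equation}
for a constant $\zeta$ of modulus one. By the identity theorem, \eqref{eq:onU} holds on all of $U$.

\emph{Balanced angles.} Let $\theta$ be balanced on $\tri$. Both $\theta$ and $\theta^0$ vanish on the $d_l$. Therefore $\theta=\theta^0+\frac2Q\omega(w,\cdot)$ for some $w\in P^\perp=\overline V$.

Put $\theta'=\theta^1+\frac2Q\omega(w,\cdot)$ on $\tri(\alpha)$. Since $w\in I^\perp$, this has angle sum $2$ at the interior edges of $X$. It has the same outer angles and inner angles as $\theta$. By Section~\ref{sec:glue} it is balanced.

For $x'\in\Omega_J$, put $m=\sum_{i\geq2}x_iM_{\beta_i}\in\overline V\otimes\C$. The two efficiency hypotheses imply that $v=m+iw$ lies in $U$. We have $W(v)=e^{\pi\omega(m,w)}W(m)W(iw)$, with the same scalar in both triangulations. By~\eqref{eq:shift}, equation~\eqref{eq:onU} at this point becomes $\D_1Z_\tri(\cdot,x')\doteq Z_{\tri(\alpha)}(x')$. \qed

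\section{Large fillings}\label{sec:large}

A triangulation is \emph{geometric} if all its tetrahedra are positively oriented in the complete hyperbolic structure. A recent preprint of Ge~\cite{Ge} asserts that such triangulations always exist; we take one as given.

\begin{thm}\label{thm:large}
Let $\tri$ be a geometric triangulation of a cusped hyperbolic $3$-manifold $N$. After excluding finitely many slopes on each cusp, every choice of $\alpha=(\alpha_1,\dots,\alpha_k)$ gives an efficient presentation of a closed hyperbolic manifold $Y$, and there is a constant $C>0$ such that
\[
|Z_b(\tri,\alpha)|=\big(C+o(1)\big)\,e^{-\Vol(Y)/2\pi b^2}\qquad\text{as }b\to0 .
\]
\end{thm}

\begin{proof}
\emph{The geometry.} Let $\theta$ be the angle vector of the complete structure, which is positive and balanced. Write $\hol(\gamma)$ for logarithmic holonomy, and fix a basis $\mu_i,\lambda_i$ on each cusp. We use the following results of~\cite{NZ}. Near the complete structure, the $\mathsf u_i=\hol(\mu_i)$ are coordinates on the solutions of the edge equations. We have $\hol(\lambda_i)=\mathsf c_i\mathsf u_i+O(|\mathsf u|^3)$ with $\mathsf c_i\notin\R$, and $\hol(\lambda_i)$ is odd in $\mathsf u_i$ and even in the other coordinates.

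For long slopes, the inverse function theorem therefore solves the equations $\hol(\alpha_i)=2\pi ih_i$ for all $h\in[-1,1]^k$. The shapes $z(h)$ depend smoothly on $h$, and tend uniformly to the complete shapes as the slopes become long. The functions $\mathsf u_i$ and $\hol(\beta_i)$ are odd in $h_i$ and even in the other $h_j$.

For $\sigma\in\{\pm1\}^k$, the shapes $z(\sigma)$ define the hyperbolic structure on $Y$. The sum of the volumes of the tetrahedra is $\Vol(Y)$, and $|\Re\hol(\beta_i)|>0$ is the length of the $i$-th core. The angle vector $\vartheta$ of $z(\sigma)$ is positive, so for $S\in\A$,
\[
0<\vartheta(S)=-\chi(S)+\sum_i\sigma_i\,\partial_iS .
\]
As $\sigma$ is arbitrary, the presentation is efficient.

\emph{The integrand.} Substitute $t\mapsto bt$ in~\eqref{eq:Sb}, and use $|1/\sinh s-1/s|\le s/6$. This gives the standard estimate
\[
\log S_b\Big(\frac wb+\frac b2\Big)=\frac1{b^2}\int_{1/2}^w\log(2\sin\pi v)\,dv+O\big(b^2(1+|w|)\big),
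\]
uniformly on closed substrips of $0<\Re w<1$. In~\eqref{eq:explicit} put $u=t/2\pi b$ and $x=\mathsf x/2\pi b$. For each tetrahedron set
\[
w=\frac{\theta_0}2-\frac{it}{2\pi},\qquad z=e^{2\pi iw},\qquad
\V(t)=\int_{1/2}^w\log(2\sin\pi v)\,dv-\frac{\theta_1-\theta_2}4\,t .
\]
The integrand becomes $e^{f(t,\mathsf x)/b^2}\rho_b(t)$, where
\[
f(t,\mathsf x)=\sum_j\V_j(t_j)+\frac i{2\pi}\,\mathsf q(t,\mathsf x).
\]
On the contours used below, $|\rho_b(t)|\le Ce^{C|t|}$. Moreover $\rho_b$ converges locally uniformly to a nowhere vanishing holomorphic function $\rho$. This function depends on $\alpha$ only through the labelling of the quads, for which there are finitely many choices.

Let $\xi(t)\in V\otimes\C$ have coordinates $(t_j,-2\pi i\V_j'(t_j))$. Denote the three shapes of a tetrahedron by $z_0=z$, $z_1$ and $z_2$. Since $(2\sin\pi w)^2=z_1/z_2$, we find
\[
\omega(q_l,\xi)=\log z_l-\pi i\theta_l .
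\]
With $m=m(\mathsf x)$, we have
\[
\partial_tf=\tfrac i{2\pi}\big(\xi^p+m^p-A(\xi^x+m^x)\big).
\]
So $t$ is critical exactly when $\xi+m\in\Lambda\otimes\C$. This says that the edge equations hold and that $\hol(\alpha_i)=2\mathsf x_i$. At a critical point,
\begin{equation}\label{eq:dx}
\partial_{\mathsf x_i}f=\tfrac i{2\pi}\,\omega(M_{\beta_i},\xi)=\tfrac i{2\pi}\,\hol(\beta_i).
\end{equation}

\emph{The saddle point.} For $\mathsf x=\pi ih$, let $t(h)$ be the critical point given by $z(h)$, and integrate over $t(h)+\R^n$. On this contour $0<\Re w_j<\frac12$. The Hessian of $\Re f$ is diagonal, with negative entries $-\frac1{4\pi}\Re\cot\pi w_j$. Thus $\Re f$ is strictly concave and has its maximum at $t(h)$.

On the contour, $\Re f$ is the sum of $-\frac1{2\pi}\sum_j\Im\Li_2(z_j)$ and a homogeneous linear function of $\Re t_j=\log|z_j|$. Stationarity forces the coefficients of this function to be $-\frac1{2\pi}\arg(1-z_j)$, evaluated at $z(h)$. The maximum is therefore $-\frac1{2\pi}\sum_jD(z_j(h))$, where $D$ is the Bloch-Wigner function. For $h=\sigma$ this equals $-\Vol(Y)/2\pi$.

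Put
\[
F(h)=f(t(h),\pi ih),\qquad G(h)=\rho(t(h))\,\det\big(-\partial_t^2f\big)^{-1/2},
\]
using the continuous branch of the square root given by the Gaussian integral. By~\eqref{eq:dx}, $\partial_{h_i}F=-\frac12\hol(\beta_i)$. So $F$ is even in each $h_i$, and it takes a single value $F_1$ at all the points $\sigma$.

The points at which $\D_1\cdots\D_k$ evaluates $Z_\tri$ are $\mathsf x_i=\pi i\sigma_i(1+\epsilon_ib^2)$, with sign $\prod_i\epsilon_i$. For small $b$, the contour through $t(\sigma)$ is permitted in~\eqref{eq:explicit} at all of them, since positivity of angles is an open condition. By~\eqref{eq:dx}, the terms $\epsilon_ib^2$ contribute the factor $\exp(-\frac12\sum_i\sigma_i\epsilon_i\hol(\beta_i))$ at the saddle point. Here $\sigma_i\hol(\beta_i)$ does not depend on $\sigma$; call it $H_i$. Laplace's method now gives
\begin{equation}\label{eq:laplace}
Z_b(\tri,\alpha)=\frac{c_\Lambda}{(2\pi)^{n/2}}\,e^{F_1/b^2}
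\Big((-1)^k\prod_i\sinh\frac{H_i}2\,\sum_\sigma G(\sigma)+o(1)\Big).
\end{equation}
The product is non-zero because $\Re H_i\ne0$.

\emph{There is no cancellation.} Up to a constant, $\det\partial_t^2f$ is the Jacobian with respect to $t$ of a basis of the edge equations together with the $\hol(\alpha_i)$. By the chain rule this Jacobian equals
\[
\mathcal J(t)\,\det\big(\partial\hol(\alpha_i)/\partial\mathsf u_j\big),
\]
where $\mathcal J$ is the same Jacobian with the $\mu_i$ in place of the $\alpha_i$. The function $\mathcal J$ is continuous and non-zero at the complete structure. It depends on $\alpha$ only through the labelling of the quads. The second factor is even in each $h_i$.

It follows that $G(\sigma h)^2/G(h)^2$ is uniformly close to $1$ on $[-1,1]^k$ when the slopes are long. The ratio $G(\sigma h)/G(h)$ is continuous and equals $1$ at $h=0$, so it too is close to $1$. Hence $\sum_\sigma G(\sigma)\neq0$, and the theorem follows from~\eqref{eq:laplace}.
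\end{proof}

\section{Closed manifolds}\label{sec:closed}

\begin{thm}\label{thm:closed}
Every closed oriented hyperbolic $3$-manifold $Y$ has an efficient surgery presentation. In particular, the state integral $Z_b(\tri,\alpha)$ of this presentation is finite for every $b$.
\end{thm}

Let $c(X)$ be Matveev's complexity, the least number of true vertices in an almost simple spine of $X$. We use three results from~\cite[Sec.~2.2 and~4.2]{Mat}.
\begin{enumerate}
\item[(a)] Complexity is unchanged by capping off boundary spheres, and is additive under connected sum.
\item[(b)] Cutting an irreducible manifold along an incompressible torus does not increase complexity.
\item[(c)] A closed or cusped hyperbolic manifold $X$ has a special spine with $c(X)$ vertices. In the cusped case this spine is dual to an ideal triangulation with $c(X)$ tetrahedra.
\end{enumerate}

Let $\mathcal L$ be the class of exteriors of non-empty links in $Y$. Equivalently, these are the manifolds with non-empty toral boundary which have $Y$ as a Dehn filling. Put $c^*=\min_{N\in\mathcal L}c(N)$.

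Deleting an open $2$-cell from a minimal special spine of $Y$ gives an almost simple spine of a knot exterior, with fewer true vertices. Therefore
\begin{equation}\label{eq:cstar}
c^*<c(Y).
\end{equation}

\begin{lem}\label{lem:side}
Let $F\subset Y$ be a sphere or a torus, and let $K'$ be a possibly empty link disjoint from $F$. Then $F$ separates $Y$, and one of its sides has the following property. If we remove a neighbourhood of $K'$ from this side and cap off any boundary sphere, we obtain either $Y$ or a member of $\mathcal L$.
\end{lem}

\begin{proof}
If $F$ bounds a ball or a solid torus, take the other side. Otherwise $F$ is a compressible torus contained in a ball. It then bounds a non-trivial knot exterior $E$ in that ball, and the complement of $E$ is the connected sum of $Y$ with a solid torus. This has $Y$ as a Dehn filling, and the same remains true after drilling out components of $K'$.
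\end{proof}

\begin{lem}\label{lem:min}
Some hyperbolic $N\in\mathcal L$ has an ideal triangulation with $c^*$ tetrahedra.
\end{lem}

\begin{proof}
Take $N\in\mathcal L$ with $c(N)=c^*$. If $N$ is reducible, apply Lemma~\ref{lem:side} to an essential sphere. By (a) and~\eqref{eq:cstar}, we obtain a member of $\mathcal L$ of complexity $c^*$ with fewer boundary components. So we may assume that $N$ is irreducible.

Next apply Lemma~\ref{lem:side} to a torus of the JSJ decomposition. By (b), we obtain an irreducible member of $\mathcal L$ of complexity $c^*$ with fewer JSJ tori. So we may assume that $N$ is Seifert fibred or hyperbolic. A Seifert fibred space has no hyperbolic filling, so $N$ is hyperbolic, and (c) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
Take $N$ and $\tri$ from Lemma~\ref{lem:min}. Write $N$ as the exterior of a link $K\subset Y$, and let the $\alpha_i$ be the meridians of $K$. Suppose that this presentation is not efficient.

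The set $\A\cup\{0\}$ is a finite union of rational polyhedral cones, on each of which $\chi+\sum_i|\partial_i|$ is rational and linear. So some integral $S\in\A$ has $\chi(S)+\sum_i|\partial_iS|\geq0$. Represent $S$ by an embedded spun normal surface with no vertex-linking components. Capping its ends with meridian discs gives a closed surface in $Y$, and some component of this has non-negative Euler characteristic. If that component is one-sided, replace it by the boundary of a regular neighbourhood.

We obtain a spun normal surface $F$ which contains a quad and caps off to a sphere or torus $\widehat F\subset Y$. Let $K'$ be the union of the components of $K$ which miss $\widehat F$. Let $X$ be the side of $\widehat F$ given by Lemma~\ref{lem:side}, with a neighbourhood of $K'$ removed. By (a) and~\eqref{eq:cstar} we have $c(X)\geq c^*$. We reach a contradiction by constructing a spine of $X$ with fewer than $c^*$ vertices.

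Add to $F$ a vertex-linking torus around each component of $K'$, and call the union $F^+$. Every corner of every tetrahedron is cut off by a triangle of $F^+$. The set $X\setminus K$ is the closure of a complementary region of $F^+$, and the tetrahedra divide it into pieces of three kinds:
\begin{itemize}
\item slabs between two parallel normal discs;
\item prisms between a quad and two triangles;
\item truncated tetrahedra, at most one in each tetrahedron, and none in a tetrahedron which contains a quad of $F$.
\end{itemize}
In a slab, take the middle disc. In a prism, take three discs meeting along an arc which joins the centres of the two hexagonal faces. In a truncated tetrahedron, take the dual spine, which has one vertex. These polyhedra meet the rectangular faces in their middle arcs and the hexagonal faces in tripods. So they fit together into a simple polyhedron $\Sigma$, whose complement in $X\setminus K$ is a collar on the adjacent components of $F^+$.

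Outside a compact set only slabs occur. They form $I$-bundles over half-open annuli, one for each arc of $K\cap X$. The ends of $F$ are meridional, so restoring such an arc amounts to extending the $I$-bundle over the one-point compactification of the annulus. Adding one point to $\Sigma$ for each arc therefore gives a compact simple spine of $X$.

Its vertices lie in distinct tetrahedra which contain no quad of $F$. Since $F$ contains a quad, there are fewer than $c^*$ of them. This contradiction shows that the presentation is efficient. Finiteness then follows from Theorem~\ref{thm:conv}.
\end{proof}

\section{Open questions}

\begin{enumerate}
\item Do any two efficient presentations of a closed hyperbolic manifold give the same value of $|Z_b|$? This is the invariance problem of~\cite{BGL}, and Corollary~\ref{cor:closed} answers it for one kind of move. The analogous question for triangulations of a cusped manifold with angle structures is raised in~\cite{LMSWY}.
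\item Is $Z_\tri$ even in each variable for every efficient triangulation, as assumed in~\cite{GRY}? We showed this for the variable of a standard cusp.
\item Does the conclusion of Theorem~\ref{thm:large} hold for the presentations given by Theorem~\ref{thm:closed}, where the geometric solution need not be positively oriented?
\end{enumerate}

\end{document}
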